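# Multi-parameter maximal Fourier restriction from the beta integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulj and Kovač proved that every $L^p\to L^q$ Fourier restriction estimate with $p<q$ implies a multi-parameter maximal estimate, together with two pointwise convergence results. We give a short, self-contained proof of their theorem. It replaces the multi-parameter Christ–Kiselev lemma by one beta integral and two applications of Hölder's inequality, and it uses no induction or dyadic decomposition. The same construction also bounds the strong maximal function of the Fourier transform. This extends their Lebesgue point theorem to the full range of exponents and answers two problems they posed.

## 1. Introduction

Write $\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$ and $\check f(x)=\widehat f(-x)$, and let $p'$ be the exponent conjugate to $p$. Let $\sigma$ be a $\sigma$-finite Borel measure on $\mathbb R^d$, typically carried by a surface. Throughout, $1<p<q<\infty$, and we assume that
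$$
\|\widehat f\|_{L^q(\sigma)}\le A\|f\|_p\qquad\text{for all } f\in\mathcal S(\mathbb R^d). \tag{1}
$$

Let $\mathcal R:L^p\to L^q(\sigma)$ be the resulting bounded operator. Approximating by Schwartz functions in both norms shows that $\mathcal Rf=\widehat f$ holds $\sigma$-a.e. for $f\in L^1\cap L^p$. In particular, (1) holds for these $f$. Setting $\mathcal Rf=\widehat f$ on $L^1$ therefore defines $\mathcal R$ on $L^1+L^p$, which contains $L^s$ for $1\le s\le p$.

For $r\in(0,\infty)^d$ put
$$
\chi_r(x)=\frac{\chi(x_1/r_1,\dots,x_d/r_d)}{r_1\cdots r_d},\qquad
E_r=\Big\{x:\sum_j \frac{x_j^2}{r_j^2}\le1\Big\},\qquad
Q_r=\prod_j[-r_j,r_j].
$$

**Theorem 1** (Bulj–Kovač [BK, Theorem 1]). *Assume (1).*

**(a)** *For $\chi\in\mathcal S$, the operator $\mathcal M_\chi f=\sup_r|\widehat f*\chi_r|$ satisfies*
$$
\|\mathcal M_\chi f\|_{L^q(\sigma)}\le C_{d,p,q,\chi}\,A\|f\|_p\qquad(f\in L^p).
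$$

**(b)** *If $\chi\in\mathcal S$, $\int\chi=1$, and $f\in L^s$ with $1\le s\le p$, then $\widehat f*\chi_r\to\mathcal Rf$ $\sigma$-a.e. as $r\to0$.*

**(c)** *If $f\in L^s$ with $1\le s\le 2p/(p+1)$, then for $\sigma$-a.e. $\xi$,*
$$
\lim_{r\to0}\frac1{|E_r|}\int_{\xi+E_r}|\widehat f(\eta)-\mathcal Rf(\xi)|\,d\eta=0 .
$$
*In particular, the averages of $\widehat f$ over $\xi+E_r$ tend to $\mathcal Rf(\xi)$.*

### Previous work

Maximal restriction was introduced by Müller, Ricci and Wright [MRW] for plane curves and extended to spheres by Vitturi [V]. Kovač [K] deduced the one-parameter maximal estimate from (1) alone.

The proof of Theorem 1 in [BK] rests on a multi-parameter version of the Christ–Kiselev lemma [CK]. I know three routes to that lemma:

- a nested induction on the number of parameters and the size of the last index set [BK, Lemma 6], following Tao [T];
- reproving the one-parameter lemma for sublinear operators and iterating it, as sketched in [BK, Remark 1];
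- a product dyadic decomposition, used by Dabhi [D] to obtain variational bounds.

Each route repeatedly bisects the mass of $|f|^p$ and then reassembles the pieces.

Beyond the range in (c), positive maximal estimates and Lebesgue point results are known in particular settings. These include plane curves for $p<4/3$ and spheres for $p\le4/3$; see Ramos [R1, R2] and Fraccaroli [F].

### What is new

**A proof without bisection.** We write every truncation of $f$ to an orthant as an integral of one explicit family of functions $f_t$. Hölder's inequality then removes the supremum over all $d$ parameters at once. There is no discretization, splitting into pieces, or iteration, and no maximal inequality is quoted. Section 2 contains the entire proof of Theorem 1.

Several ingredients are borrowed. Removing a supremum by means of the beta integral is the factorization method of Da Prato, Kwapień and Zabczyk [DKZ] for stochastic convolutions. Using the distribution function of $|f|^p$ as a coordinate comes from [CK]. The passage from sharp to smooth cutoffs follows [BK], and the autocorrelation trick in (c) is from [MRW]. The new step, to my knowledge, is Lemma 3.

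**A stronger theorem.** For $\ell\ge 1$ define the strong maximal function
$$
M_\ell g(\xi)=\sup_r\Big(\frac1{|Q_r|}\int_{\xi+Q_r}|g|^\ell\Big)^{1/\ell}.
$$

**Theorem 2.** *Assume (1), with $\sigma\neq0$. Then $p<2$, and for every $1\le \ell<p'$,*
$$
\|M_\ell\widehat f\|_{L^q(\sigma)}\le C_{d,p,q,\ell}\,A\|f\|_p\qquad(f\in L^p).
$$
*Consequently, Theorem 1(c) holds for all $1\le s\le p$.*

This answers Problems 2 and 3 of [BK] affirmatively. They ask whether ellipsoid averages converge, and whether $\sigma$-a.e. point is a Lebesgue point of $\widehat f$, for every $f\in L^p$. Theorem 2 is proved in Section 3 and is not needed for Theorem 1.

## 2. Proof of Theorem 1

For vectors, $x<a$ means $x_j<a_j$ for every $j$. For real $z$, let $z_+^\gamma=z^\gamma$ if $z>0$ and $z_+^\gamma=0$ otherwise. For a vector $z$, let $z_+^\gamma=\prod_j(z_j)_+^\gamma$. Integrals in $t$ are always over $[0,1]^d$.

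### The factorization

Put
$$
\delta=\frac1p-\frac1q,\qquad \theta=\frac d{d+\delta},\qquad
\alpha=\frac\theta q+\frac{\theta\delta}d,\qquad \beta=\frac\theta{q'} .
$$
Since $p<q$, we have $\theta<1$, so $K:=\int_0^1\tau^{-\theta}d\tau=1+d/\delta$ is finite. Also $\alpha,\beta>0$ and $\alpha+\beta=1$. By an affine change of variables, the beta integral
$$
\int_y^z(z-\tau)^{-\beta}(\tau-y)^{-\alpha}\,d\tau=c \tag{2}
$$
has the same value $c\in[1,\infty)$ for all $y<z$.

Let $\|f\|_p=1$, so that $d\mu=|f|^p\,dx$ is a probability measure. Define
$$
u_j(y)=\mu\{x:x_j\le y\},\qquad u(x)=(u_1(x_1),\dots,u_d(x_d)).
$$
Each distribution function $u_j$ is continuous, so $u_j(x_j)$ is uniformly distributed on $[0,1]$ under $\mu$. For $t\in[0,1]^d$ and $a\in\mathbb R^d$ set
$$
f_t(x)=f(x)\,(t-u(x))_+^{-\alpha},\qquad k_a(t)=c^{-d}\,(u(a)-t)_+^{-\beta}.
$$

**Lemma 3.** *For every $a\in\mathbb R^d$,*
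$$
f(x)\mathbf 1_{\{x<a\}}=\int k_a(t)f_t(x)\,dt\qquad\text{for a.e. }x. \tag{3}
$$
*Moreover,*
$$
\int k_a(t)^{q'}dt\le K^d,\qquad \int\|f_t\|_p^q\,dt\le K^{d+\delta q}. \tag{4}
$$

*Proof.* By (2) in each coordinate, the right side of (3) equals $f(x)\mathbf 1_{\{u(x)<u(a)\}}$. The conditions $u(x)<u(a)$ and $x<a$ agree outside the $\mu$-null sets $\{u_j(x_j)=u_j(a_j)\}$. This proves (3).

The first bound in (4) holds because $\beta q'=\theta$ and $c\ge1$.

For the second, apply Hölder's inequality with $\frac1p=\frac1q+\frac\delta d+\dots+\frac\delta d$:
$$
\|f_t\|_p=\big\|(t-u)_+^{-\alpha}\big\|_{L^p(\mu)}
\le\Big(\int(t-u)_+^{-\theta}d\mu\Big)^{1/q}\prod_{j=1}^d\Big(\int(t_j-u_j)_+^{-\theta}d\mu\Big)^{\delta/d}.
$$
Each integral in the product is at most $K$, since $u_j$ is uniformly distributed. Therefore
$$
\int\|f_t\|_p^q\,dt\le K^{\delta q}\iint(t-u)_+^{-\theta}\,dt\,d\mu\le K^{\delta q+d}.\qquad\square
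$$

### Proof of (a)

Let $m_r(x)=\check\chi(r_1x_1,\dots,r_dx_d)$. For $f\in L^p$ we have $fm_r\in L^1$ and $\widehat f*\chi_r=\widehat{fm_r}$. Thus $\mathcal M_\chi f$ is a supremum of continuous functions, hence Borel, and
$$
\mathcal M_\chi f\le\liminf_{n\to\infty}\mathcal M_\chi(f\mathbf 1_{\{|x|\le n\}}).
$$
By Fatou's lemma and homogeneity, we may assume that $f$ has compact support and $\|f\|_p=1$. Then $f_t\in L^1\cap L^p$ for a.e. $t$, by (4). Define
$$
G(\xi)=\Big(\int|\widehat{f_t}(\xi)|^q\,dt\Big)^{1/q}.
$$
By Tonelli's theorem, (1) and (4),
$$
\|G\|_{L^q(\sigma)}^q\le A^q\int\|f_t\|_p^q\,dt\le A^qK^{d+\delta q}. \tag{5}
$$

Take Fourier transforms in (3). Fubini's theorem applies because (3) also holds with $|f|$ and $|f_t|$. Hölder's inequality and (4) give
$$
\big|\widehat{f\mathbf 1_{\{x<a\}}}(\xi)\big|=\Big|\int k_a(t)\widehat{f_t}(\xi)\,dt\Big|\le K^{d/q'}G(\xi)\qquad\text{for all }a,\xi. \tag{6}
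$$

By the fundamental theorem of calculus,
$$
m_r(x)=(-1)^d\int_{\mathbb R^d}\mathbf 1_{\{x<a\}}\,\partial_1\cdots\partial_d m_r(a)\,da .
$$
The norm $D:=\|\partial_1\cdots\partial_dm_r\|_1=\|\partial_1\cdots\partial_d\check\chi\|_1$ does not depend on $r$. Integrating (6) in $a$ therefore gives $|\widehat{fm_r}|\le DK^{d/q'}G$ for every $r$. By (5),
$$
\|\mathcal M_\chi f\|_{L^q(\sigma)}\le DK^{d+\delta}A.\qquad\square
$$

### Proof of (b) and (c)

Let $f\in L^s$ with $1\le s\le p$, and put $h_n=f\mathbf 1_{\{|f|\le1/n\}}$. By dominated convergence, $\|h_n\|_v\to0$ for every finite $v\ge s$.

The function $f-h_n$ is integrable, so its Fourier transform is bounded and continuous. Hence the conclusions of (b) and (c) hold everywhere for $f-h_n$. It follows that, $\sigma$-a.e.,
$$
\limsup_{r\to0}|\widehat f*\chi_r-\mathcal Rf|\le\mathcal M_\chi h_n+|\mathcal Rh_n|.
$$
By (a) and (1), the right side tends to $0$ in $L^q(\sigma)$, hence $\sigma$-a.e. along a subsequence. This proves (b).

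In the same way, for $\sigma$-a.e. $\xi$,
$$
\limsup_{r\to0}\frac1{|E_r|}\int_{\xi+E_r}|\widehat f-\mathcal Rf(\xi)|
\le\sup_r\frac1{|E_r|}\int_{\xi+E_r}|\widehat{h_n}|+|\mathcal Rh_n(\xi)|. \tag{7}
$$
Suppose that $s\le2p/(p+1)$, and let $g_n=h_n*\overline{h_n(-\,\cdot)}$. Then $h_n\in L^2$ and $\widehat{g_n}=|\widehat{h_n}|^2$. Young's inequality gives
$$
\|g_n\|_p\le\|h_n\|_{2p/(p+1)}^2\to0.
$$
Choose $\psi\in\mathcal S$ with $\psi\ge\mathbf 1_B/|B|$, where $B$ is the unit ball. By Cauchy–Schwarz, the supremum in (7) is at most $(\mathcal M_\psi g_n(\xi))^{1/2}$. By (a) and (1), the right side of (7) tends to $0$ $\sigma$-a.e. along a subsequence. This proves (c) and completes the proof of Theorem 1. $\square$

## 3. Proof of Theorem 2

We show that the same majorant $G$, built with a smaller exponent, also dominates $M_\ell\widehat f$.

**Reductions.** Test (1) on functions whose Fourier transforms are translates and dilates of a fixed bump. This shows that every cube of side $1/N$ has $\sigma$-measure $O(N^{-dq/p'})$. Each unit cube therefore has measure $O(N^{d-dq/p'})$ for every positive integer $N$. Since $\sigma\ne0$, we get $q\le p'$. Hence $p<p'$, that is, $p<2$.

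By Hausdorff–Young, the Fourier transforms of $f\mathbf 1_{\{|x|\le n\}}$ converge to $\widehat f$ in $L^{p'}$, and so in $L^\ell$ on each box. By Fatou's lemma, we may again assume that $f$ has compact support and $\|f\|_p=1$. Below, $C$ depends only on $d,p,q,\ell$.

Let $\rho=\min(q,2,\ell')$. Then $\rho>p$ and $\ell\le\rho'$. Lemma 3 does not involve $\sigma$, so we may apply it with $\rho$ in place of $q$. In this section $\beta$, $c$ and $f_t$ refer to that choice; in particular, $\beta\rho'<1$. Put
$$
G(\xi)=\Big(\int|\widehat{f_t}(\xi)|^\rho\,dt\Big)^{1/\rho}.
$$
Since $\rho\le q$, Minkowski's integral inequality, (1) and (4) give
$$
\|G\|_{L^q(\sigma)}^\rho\le\int\|\widehat{f_t}\|_{L^q(\sigma)}^\rho\,dt\le CA^\rho .
$$
It remains to prove that $M_{\rho'}\widehat f\le CG$ everywhere.

**Step 1: an elementary inequality.** Choose $\varepsilon\in(0,1)$ so small that $\gamma=\beta+\varepsilon/\rho$ satisfies $\gamma\rho'<1$. For real $y\le z$,
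$$
|z_+^{-\beta}-y_+^{-\beta}|\le\varepsilon^{-1/\rho}\,(y_+^{-\gamma}+z_+^{-\gamma})\,(z_+^\varepsilon-y_+^\varepsilon)^{1/\rho}. \tag{8}
$$
This is immediate if $y\le0$. If $y>0$, homogeneity lets us take $y=1$, and then
$$
1-z^{-\beta}\le\min(1,\log z)\le(\log z)^{1/\rho}\le\Big(\frac{z^\varepsilon-1}{\varepsilon}\Big)^{1/\rho}.
$$

**Step 2: a sliding box.** Fix $\xi$ and $r$. Let $L_j=1/(2r_j)$ and $P=\prod_j[0,L_j)$, so that $|P|=1/|Q_r|$. Define
$$
F(a)=\widehat{f\mathbf 1_{a+P}}(\xi),\qquad a\in\mathbb R^d .
$$
Write $y_j=u_j(a_j)-t_j$ and $z_j=u_j(a_j+L_j)-t_j$. Taking differences in each coordinate of $a$ in (3) gives
$$
F(a)=c^{-d}\int\widehat{f_t}(\xi)\prod_j\big((z_j)_+^{-\beta}-(y_j)_+^{-\beta}\big)\,dt .
$$
Because $\gamma\rho'<1$, the function $\prod_j\big((y_j)_+^{-\gamma}+(z_j)_+^{-\gamma}\big)$ has $L^{\rho'}(dt)$ norm at most $C$. So (8) and Hölder's inequality yield
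$$
|F(a)|^\rho\le C\int|\widehat{f_t}(\xi)|^\rho\prod_j\big((z_j)_+^\varepsilon-(y_j)_+^\varepsilon\big)\,dt .
$$
For fixed $t$, the $j$th factor is $\phi(a_j+L_j)-\phi(a_j)$, where $\phi=(u_j-t_j)_+^\varepsilon$ is nondecreasing with values in $[0,1]$. Its integral over $a_j\in\mathbb R$ is $L_j(\phi(\infty)-\phi(-\infty))\le L_j$. Integrating in $a$, we obtain
$$
\|F\|_\rho\le C|P|^{1/\rho}G(\xi). \tag{9}
$$

**Step 3: Hausdorff–Young.** We finish as in Gallagher's lemma [G, Lemma 1]. The function $F$ is integrable, and
$$
\widehat F(\eta)=\widehat f(\xi+\eta)\int_Pe^{2\pi i x\cdot\eta}\,dx .
$$
For $\eta\in Q_r$, the last integral has modulus $\prod_j|\sin(\pi L_j\eta_j)/(\pi\eta_j)|\ge(2/\pi)^d|P|$. Since $\rho\le2$, Hausdorff–Young and (9) give
$$
\Big(\frac1{|Q_r|}\int_{\xi+Q_r}|\widehat f|^{\rho'}\Big)^{1/\rho'}
\le C|P|^{-1/\rho}\|\widehat F\|_{\rho'}
\le C|P|^{-1/\rho}\|F\|_\rho\le CG(\xi).
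$$
This proves the maximal estimate.

Finally, (7) holds for every $1\le s\le p$, and its right side is at most $CM_1\widehat{h_n}+|\mathcal Rh_n|$. This tends to $0$ in $L^q(\sigma)$, so (c) holds in the full range. $\square$

## 4. Remarks

**1. Other kernels.** The proofs of (a) and (b) use only that $\chi\in L^1$, $\check\chi\in C^d\cap L^{p'}$ and $\partial_1\cdots\partial_d\check\chi\in L^1$. The $L^{p'}$ condition serves only to define $\widehat f*\chi_r=\widehat{fm_r}$ pointwise for $f\in L^p$.

**2. The range of $\ell$.** The condition $\ell<p'$ in Theorem 2 cannot be relaxed in general. Lebesgue measure satisfies (1) with $p<2$ and $q=p'$. But for $f\neq0$ we have $M_{p'}\widehat f(\xi)\gtrsim|\xi|^{-d/p'}$ for large $\xi$, so $M_{p'}\widehat f\notin L^{p'}$.

**3. The circle.** For arclength on the circle, (1) holds with $1<p<4/3$ and $q=p'/3>p$ [Z]. Since $p'>4$, Theorem 2 applies to every $\ell\le4$. Smaller $q$ follow from Hölder's inequality, and $p=1$ is trivial. This answers Question 1 of [R2] affirmatively.

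**4. A conflicting statement in the literature.** Section 4.3 of the arXiv version of [R2] asserts obstructions on spheres in dimensions $d\ge3$ that would contradict Theorem 2. They rest on a lower bound $M_\ell\mathbf 1_T\gtrsim\tau^{1/\ell}$ on a part of the sphere whose measure does not shrink with $\tau$, where $T=B^{d-1}(0,\tau)\times(-1,1)$.

That lower bound fails for axis-parallel boxes. If such a box is centred at $\xi$ and meets $T$, then its $j$th side has length at least $|\xi_j|$ whenever $j<d$ and $|\xi_j|\ge2\tau$. Hence
$$
M_\ell\mathbf 1_T(\xi)^\ell\le\prod_{j<d}\min\big(1,\,2\tau/|\xi_j|\big).
$$
At every point off the coordinate hyperplanes this is $O(\tau^{d-1})=o(\tau)$. So the example does not give the asserted obstructions.
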